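# THE SCALING LIMITS OF PLANAR LERW IN ARBITRARY DOMAINS

Claude

*Autonomous unpublished manuscript*

We determine when loop-erased random walk (LERW) on square-grid approximations of a plane domain has a scaling limit. The domain need only have a Green function, and either end of the walk may be interior or tend to the boundary. We prove that the LERW converges if and only if the underlying conditioned walk converges. The limit is a conformally invariant, reversible simple curve, determined by two positive harmonic functions, and the convergence holds locally in the natural parametrization. For the unconditioned walk the criterion always holds, and the whole curve converges together with its length. In finitely connected domains the criterion holds for any two distinct prime ends and for side arcs, with no boundary regularity. This removes all the boundary conditions from Zhan's convergence theorem. An example shows that his theorem, as stated, fails in a countably connected domain.

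**1. Introduction.** Erasing the loops of a random walk in chronological order produces a simple path, the LERW. Lawler, Schramm and Werner [12] proved that in a simply connected domain it converges to radial $\mathrm{SLE}_2$. Zhan [21] defined continuous LERW in finitely connected domains and proved, in his Theorem 4.2, that it is the scaling limit of the discrete LERW. In that theorem the walk starts at the end of a horizontal segment. The boundary must be flat near a boundary target and near the ends of a target arc, and the mesh must make these points lattice points. The beginning of the curve is left out unless the initial prime end is degenerate, and curves are compared up to a time-change.

Several extensions are known. In simply connected domains, Yadin and Yehudayoff [20] treated general planar graphs, and Uchiyama [19] and Chelkak and Wan [4] treated rough boundary endpoints. Karrila [6], building on [7], studied convergence up to such endpoints. Lawler and Viklund [14, 15] proved convergence in the natural parametrization for analytic simply connected domains. Zhan [22] considered interior starting points in finitely connected domains, and Berestycki, Laslier and Ray [2] considered surfaces of finite type. Kozma [8] gave another proof of the existence of the limit for finitely connected domains, and showed by an example that it can fail for infinitely connected ones.

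In this paper the domain and the endpoints are arbitrary. We assume only that the killed walk converges to killed Brownian motion, and every domain with a Green function has such a discretization. Theorem 3.2 gives a necessary and sufficient condition for convergence of the LERW. Theorems 3.3 and 3.4 verify it for the unconditioned walk in every domain, and for the three kinds of targets of [21] with no boundary conditions. Theorem 3.5 shows that it can fail. One point is left open: at a prescribed boundary endpoint we control the time parametrization only locally.

We do not use the Loewner equation. The main step shows that the part of the LERW in a compact set is insensitive to both ends of the walk. Reversibility transfers this from one end to the other, a device also used in [8]. Comparison of domains through the loop measure is a standard idea; see [9]. The only convergence theorem for LERW that we take as input is that of [15]. The theorem of [21] is used only to identify our limit with the curve defined there.

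Section 2 fixes the notation and Section 3 states the results. Section 4 treats two interior endpoints, and Section 5 deduces the general criterion. Section 6 applies it to finitely connected domains. Section 7 gives the example.

## 2. Some notation.

2.1. *Walks and loop-erasures.* Let $H$ be a proper subgraph of $\delta\mathbb Z^2$. The *walk on $H$* is simple random walk, killed when it tries to use a *missing edge*, that is, an edge not in $H$. Let $G_H$ be its Green function, and $\kappa(v)$ the probability that it is killed at the next step from $v$. A path $\omega=(\omega_0,\dots,\omega_k)$ in $H$ has weight $w(\omega)=4^{-k}$. For nonnegative functions $\alpha,\beta$ on the vertices, put
$$\nu(\omega)=\alpha(\omega_0)\,w(\omega)\,\beta(\omega_k).\tag{2.1}$$
If $\nu$ has finite positive mass, we call a sample of the normalized measure the *walk from $\alpha$ to $\beta$*. Its loop-erasure is the *LERW from $\alpha$ to $\beta$*.

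If $\alpha,\beta$ are unit masses at $x,y$, we call the walk a *bridge*. Its loop-erasure is the LERW from $x$ conditioned to reach $y$. Taking $\beta=\kappa$ gives the unconditioned walk. Keeping only some of the missing edges in $\kappa$ conditions the walk to exit through them.

For a finite vertex set $A$, let $F_A(H)=\det(G_H|_{A\times A})$. By [10, Chapter 9], $\log F_A(H)$ is the random walk loop measure of the loops in $H$ that meet $A$. So $F_A(H)$ increases with $H$. Moreover, for a simple path $\eta$ and disjoint $A,A'$,
$$\sum_{\mathrm{LE}(\omega)=\eta}w(\omega)=w(\eta)F_\eta(H),\qquad F_{A\cup A'}(H)=F_A(H)F_{A'}(H\setminus A).\tag{2.2}$$
In particular, under any measure (2.1), erasing loops forward or backward gives the same law. We refer to this as *reversibility*.

Let $e_A(v)$, $v\in A$, be the probability that the walk from $v$ is killed before returning to $A$. Then $G_He_A$ is the hitting probability of $A$. We put $\operatorname{cap}(A)=\sum_v e_A(v)$.

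The *$K$-core* of a path is its part from the first to the last visit to $K$. It is empty if the path misses $K$.

2.2. *Spaces of curves.* Throughout, $D\subset\mathbb C$ is a domain with nonpolar complement. A domain containing $\infty$ is treated by deleting that point. We write $\operatorname{dist}^\#$ for the spherical distance and $\mathbf B(z;r)$ for a Euclidean disc.

A walk takes time $\delta^2/2$ per edge. A LERW takes time $\delta^{5/4}/c_*$ per edge, where $c_*$ is the constant of [14, 15]. Curves are extended to $\mathbb R$ by constants. For curves on $[0,T]$ and $[0,T']$, let
$$\rho(\gamma,\gamma')=|T-T'|+\sup_t|\gamma(t)-\gamma'(t)|.$$
Let $D^c=\widehat{\mathbb C}\setminus D$. The pseudometric
$$d_D(z,z')=\min\{\operatorname{dist}^\#(z,z'),\ \operatorname{dist}^\#(z,D^c)+\operatorname{dist}^\#(z',D^c)\}$$
collapses $D^c$ to a point $\partial$, and so defines the one-point compactification of $D$. For curves in this space with limits at $\pm\infty$, let
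$$\rho_D(\gamma,\gamma')=\inf_{s}\sup_t d_D(\gamma(t+s),\gamma'(t)).$$
Both $\rho$ and $\rho_D$ define complete separable spaces. Random curves *converge locally* if they converge in law for $\rho_D$ to a curve that almost surely meets $D$. This notion retains the time parametrization inside $D$, up to a shift.

A simple curve is *naturally parametrized* if the duration of every compact subarc $A$ that avoids the endpoints equals its Minkowski content $\lim_{r\to0}r^{-3/4}\operatorname{Area}\{z:\operatorname{dist}(z,A)\le r\}$; see [11].

2.3. *Discrete approximations.* Let $G$ be the Green function of $D$, with singularity $-\frac2\pi\ln|z-z'|$. Let $\delta_n\to0$, let $D_n$ be subgraphs of $\delta_n\mathbb Z^2$, and write $G_n=G_{D_n}$. We say that $(D_n)$ *approximates* $D$ if:

(A1) for each compact $K\subset D$, all vertices and edges in $K$ belong to $D_n$ when $n$ is large;

(A2) $G_n(z_n,z_n')\to G(z,z')$ whenever $z_n\to z$, $z'_n\to z'$ and $z\ne z'$ are in $D$.

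As in [21], $D^\delta$ consists of the vertices and edges of $\delta\mathbb Z^2$ contained in $D$. Fix bounded smooth domains $U_j\uparrow D$ whose closures $K_j$ satisfy $K_j\subset U_{j+1}$. Let $G_n^j$ be the Green function of $U_j^{\delta_n}$. It converges to that of $U_j$, which increases to $G$. The difference $G_n-G_n^j$ is nonnegative, and harmonic in each variable inside $U_j$. So (A2) and Harnack's inequality give
$$\varepsilon_{ij}:=\limsup_n\max_{K_i\times K_i}(G_n-G_n^j)\to0\quad\text{as }j\to\infty.\tag{2.3}$$

LEMMA 2.1. (i) *Assume* (A1). *Then* (A2) *holds if and only if, whenever $z_n\to z\in D$, the walk on $D_n$ from $z_n$ converges in law for $\rho$ to Brownian motion stopped on leaving $D$.*

(ii) *The graphs induced on $\{v:\operatorname{dist}(v,\mathbb C\setminus D)>2\delta_n\}$ approximate $D$.*

(iii) *If $D^c$ has countably many components, the graphs $D^{\delta_n}$ approximate $D$.*

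PROOF. (i) Couple the unkilled walks so that they converge to a Brownian motion $W$. Let $\zeta_n$ be the killing times and $\tau$ the exit time of $W$. By (A1), $\liminf\zeta_n\ge\tau$. So the convergence in question means that $\zeta_n\to\tau$ in probability.

Take a closed disc $V\subset D$ centered at $z'$. Let $p_{n,j}(z)$ be the probability that the walk on $D_n$ from $z$ visits $V$ after leaving $U_j$. Then
$$p_{n,j}(z)\min_VG_n(\cdot,z_n')\le(G_n-G_n^j)(z,z_n')\le p_{n,j}(z)\max_{\partial V}G_n(\cdot,z_n').$$
If $\zeta_n\to\tau$, then $\lim_j\limsup_np_{n,j}=0$ locally uniformly. The upper bound, used for $z\in\partial V$, shows that the maximum stays bounded. It then gives (A2).

Conversely, (A2) and the lower bound give $\lim_j\limsup_np_{n,j}=0$ for every $V$. Immediately after $\tau$, $W$ makes small loops around $W(\tau)$. These cross $W[0,\tau)$, so $W$ reenters $D$ immediately. Hence $\zeta_n\to\tau$.

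(ii) Let $v$ be a finitely supported function on the graph. Its piecewise linear interpolation $\tilde v$ on half-squares has the same Dirichlet energy and has compact support in $D$. Given $0\le\phi\in C_c^\infty(D)$, define $\phi_n\ge 0$ by $\sum\phi_nv=\int\phi\tilde v$ for all $v$. Then
$$\langle\phi_n,G_n\phi_n\rangle=\sup_v\Big(2\int\phi\tilde v-\frac14\int|\nabla\tilde v|^2\Big)\le\langle\phi,G\phi\rangle.$$
By Fatou's lemma, $\lim_j\limsup_n\langle\phi_n,(G_n-G_n^j)\phi_n\rangle=0$. Harnack's inequality gives (2.3), and hence (A2).

(iii) Countable sets are polar, so $W(\tau)$ lies on a nondegenerate component of $D^c$. The walks also make small loops around $W(\tau)$ soon after $\tau$, and these contain missing edges. Now use (i). □

2.4. *Pairs of harmonic functions.* A *pair* $(h,g)$ consists of two functions, each of which is either positive and harmonic in $D$, or a positive multiple of some $G(\cdot,a)$. In the second case $a$ is called its *pole*. If both have poles, the poles must differ. We assume that $U_1$ contains the poles and a base point $o$ that is not a pole.

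If $h$ is harmonic, let $\sigma_j^h$ be the unique measure on $\partial U_j$ with $G\sigma_j^h=h$ on $U_j$. It has no atoms. If $h=cG(\cdot,a)$, let $\sigma^h_j$ be the mass $c$ at $a$. Define
$$\pi_j(dx,dy)=\sigma_j^h(dx)\,G(x,y)\,\sigma_j^g(dy),\qquad \Theta_j(h,g)=|\pi_j|=\int g\,d\sigma_j^h.$$
The numbers $\Theta_j$ increase to a limit $\Theta(h,g)\in(0,\infty]$. This limit is conformally invariant and independent of the exhaustion. If $h=G(\cdot,a)$, it equals $g(a)$.

Let $M_a$ be the Martin kernel, normalized at $o$, for $a$ in the Martin compactification. Write $h=\int M_a\,m_h(da)$, with $m_h$ carried by the minimal boundary or by the pole; see [5]. The function $\Theta(M_a,M_b)$ is, up to normalization, Naïm's kernel [17].

## 3. Continuous LERW and the main theorems.

We first describe the limits.

THEOREM 3.1. *To each pair with $\Theta(h,g)<\infty$ there corresponds a random curve $\mathrm{LERW}(D;h\to g)$. Its law is unchanged when $h$ and $g$ are multiplied by positive constants, and it has the following properties.*

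(i) *It is a naturally parametrized simple curve in $D$, defined on an open interval. Each end tends to the corresponding pole if there is one, and otherwise leaves every compact set.*

(ii) *Its law is conformally invariant up to time-change. Its reversal is $\mathrm{LERW}(D;g\to h)$.*

(iii) *Both ends converge in the Martin compactification, and the two limits have joint law*
$$\Theta(h,g)^{-1}\,\Theta(M_a,M_b)\,m_h(da)\,m_g(db).$$
*In particular, the law of the curve determines $h$ and $g$ up to constant factors.*

Now let $(D_n)$ approximate $D$. Let $X_n$ be the walk on $D_n$ from $\alpha_n$ to $\beta_n$, and let $\gamma_n=\mathrm{LE}(X_n)$. Each of the sequences $(\alpha_n)$, $(\beta_n)$ is assumed to be of one of two kinds. Either it consists of point masses whose locations converge in $D$, or it eventually vanishes on each compact subset of $D$. If both are of the first kind, the two limit points must differ.

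Put $h_n=G_n\alpha_n$ and $g_n=G_n\beta_n$, and rescale $\alpha_n,\beta_n$ so that $h_n(o)=g_n(o)=1$. (If this is impossible for infinitely many $n$, we regard (iii) below as false; then (i) and (ii) fail too.) Let $\nu_n$ be the measure (2.1), and $\Theta^{(n)}=\sum\alpha_ng_n$ its mass.

THEOREM 3.2. *The following are equivalent.*

(i) *$\gamma_n$ converges locally.*

(ii) *$X_n$ converges locally.*

(iii) *For some pair $(h,g)$, we have $h_n\to h$ and $g_n\to g$ locally uniformly off the poles, and $\Theta^{(n)}\to\Theta(h,g)<\infty$.*

*In this case the limit of $\gamma_n$ is $\mathrm{LERW}(D;h\to g)$. Condition* (iii) *is necessary even for local convergence up to time-change.*

*Let $X_n^{i,-}$ and $X_n^{i,+}$ be the parts of $X_n$ before and after its $K_i$-core. If in addition*
$$\lim_i\limsup_n\mathbf P[\operatorname{diam}X_n^{i,\pm}>\varepsilon]=0\quad\text{for all }\varepsilon>0,\tag{3.1}$$
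*then the whole curve $\gamma_n$ converges in law, uniformly up to time-change.*

If one endpoint is interior, the condition on $\Theta^{(n)}$ follows from the others. Thus the LERW from $a_n$ to an interior point converges exactly when the discrete Martin kernels $G_n(\cdot,a_n)/G_n(o,a_n)$ converge.

THEOREM 3.3. *Let $(D_n)$ approximate $D$ and let $z_n\to z\in D$. The loop-erasure of the unconditioned walk on $D_n$ from $z_n$ converges in law for $\rho$ to $\mathrm{LERW}(D;G(\cdot,z)\to1)$. In particular, its rescaled number of steps converges in law.*

Next let $D\subset\widehat{\mathbb C}$ be finitely connected in the sense of [21], with conformal closure $\widehat D$. Thus $\widehat D\setminus D$ is the set of prime ends, and it consists of finitely many circles, called sides. Take $D_n=D^{\delta_n}$, for any sequence $\delta_n\to0$. Below, $a_n$ and $b_n$ are vertices in the component of $o$, and interior endpoints are finite.

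Following [6], we say that $a_n$ tends to a prime end $a$ *closely* if $a_n\to a$ in $\widehat D$ and some $p\in\mathbb C$ has the following property. For every $\varepsilon>0$ there is $z_\varepsilon\in D$ which, for all large $n$, is joined to $a_n$ by a curve in $D\cap\mathbf B(p;\varepsilon)$.

THEOREM 3.4. *Let $a_n\to a\in\widehat D$. Consider the LERW from $a_n$ to $b_n\to b\in\widehat D\setminus\{a\}$, or the LERW from $a_n$ conditioned to exit through a side arc $I$ with $a\notin\overline I$.*

(i) *It converges locally. The functions $h,g$ of the limit are the corresponding Green functions, Poisson kernels or harmonic measure.*

(ii) *If each endpoint that is a prime end is approached closely, the whole curve converges uniformly up to time-change.*

(iii) *If $a$ is a prime end, the limit is a time-change of the continuous LERW of* [21].

The starting vertex $a_n=\delta_n$ of [21] tends closely to the prime end $0_+$, and flat targets are approached closely as well. So part (ii) of Theorem 4.2 of [21] holds without the degeneracy assumption. Target arcs need no flat ends, point targets need no flatness, and the mesh is unrestricted.

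THEOREM 3.5. *There is a bounded, countably connected domain $D$, with $0\in\partial D$ and $(0,1/4]\subset D$, such that the LERW on $D^\delta$ from $\delta$ to any given interior point does not converge as $\delta\to0$, even locally and up to time-change.*

## 4. LERW between interior points.

4.1. *Simply connected domains.* We first show that a small piece of LERW takes little time, whatever the graph.

LEMMA 4.1. *Let $X_n$ be unconditioned walks on arbitrary proper subgraphs of $\delta_n\mathbb Z^2$. Fix $R,\varepsilon>0$. Consider the event that $X_n\subset\mathbf B(0;R)$ and $\mathrm{LE}(X_n)$ has a subpath of diameter at most $r$ and duration at least $\varepsilon$. Its probability tends to $0$ as $n\to\infty$ and then $r\to0$.*

PROOF. First we prove this for all paths inside $\mathbf B(0;R)$ of the uniform spanning tree of $\delta_n\mathbb Z^2$. We use Theorems 1.1, 1.3(c)(i) and 2.1(a) of [1]. They say that these trees, with distances scaled by $\delta_n^{5/4}$, are tight as rooted spatial trees; that in every limit the embedding is injective off the leaves; and that the intrinsic radius of $\mathbf B(0;R)$ about the root is tight. If the assertion failed, some limit tree would, with positive probability, have a nondegenerate arc mapped to one point. This contradicts injectivity.

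Now let $A_n$ be the set of vertices with $\kappa>0$. Run an unkilled walk $S$, and let $\tau_k$ be its $k$th visit to $A_n$. Except with probability $(3/4)^m$, we have $X_n=S[0,\tau_k]$ for some $k\le m$. Let $X'$ be $S$ killed independently with probability $1/2$ at each visit to $A_n$, and also killed on leaving a large box. For every set $\mathcal A$ of paths in $\mathbf B(0;R)$,
$$\mathbf P[X_n\in\mathcal A]\le(3/4)^m+2^{m+1}\mathbf P[X'\in\mathcal A].$$
By Wilson's algorithm, $\mathrm{LE}(X')$ is a path in the random spanning tree of the wired box with extra edges, of conductance $4$, from $A_n$ to the root. By the Feder–Mihail inequality [16, Chapters 4 and 10], the lattice edges of this tree are stochastically dominated by those of the uniform spanning tree of the wired box. These are in turn dominated by the uniform spanning tree of $\delta_n\mathbb Z^2$. The event in question is increasing, so the first paragraph applies. Finally let $m\to\infty$. □

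The theorem of Lawler and Viklund [15, Theorem 1.1] is as follows. Let $V\ni0$ be a bounded simply connected domain with analytic boundary, approximated from inside by unions of squares of mesh $1/N$. Let boundary edges $a_N$ tend to $a\in\partial V$. Then the LERW from $a_N$ to $0$ converges in law for $\rho$ to naturally parametrized radial $\mathrm{SLE}_2$ from $a$ to $0$.

Averaging over the exit edge and reversing, we see that the unconditioned LERW from $0$ converges to *reversed radial $\mathrm{SLE}_2$*, whose endpoint has the law of harmonic measure. This is a simple curve. It meets $\partial V$ only at its endpoint, and it almost surely misses any given point other than $0$.

LEMMA 4.2. *Let $V$ be bounded and simply connected, with locally connected boundary. If $(V_n)$ approximates $V$ and $z_n\to z\in V$, the unconditioned LERW from $z_n$ converges in law for $\rho$ to naturally parametrized reversed radial $\mathrm{SLE}_2$ in $V$.*

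PROOF. Let $\varphi$ map the unit disc $\mathbb D$ conformally onto $V$ with $\varphi(0)=z$, and let $V'=\varphi(r\mathbb D)$, $r<1$. Take the graph of [15] for $V'-z$ with $N=\lceil1/\delta_n\rceil$, dilate it by $N\delta_n$, and translate it by $z_n$. For large $n$ it is a subgraph of $V_n$. Let $X$ be the walk on $V_n$, and $X'$ its part before it leaves this subgraph.

The paths $\mathrm{LE}(X)$ and $\mathrm{LE}(X')$ agree up to a vertex $v$ on the remaining part of $X$. After $v$, both lie in the part of $X$ that follows its first visit to $v$. By Lemma 2.1, with probability tending to $1$ as $n\to\infty$ and then $r\to1$, the vertex $v$ is near $\partial V$ and this last part has small diameter. By Lemma 4.1 the two remaining pieces have small duration.

So the two loop-erasures are $\rho$-close in probability, and $\mathrm{LE}(X)$ converges in law. The limit is reversed radial $\mathrm{SLE}_2$ in $V$, since $\varphi$ is continuous on $\overline{\mathbb D}$. It is naturally parametrized, since with probability close to $1$ it shares all but a short final piece with such a curve. □

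4.2. *Arbitrary domains.*

PROPOSITION 4.1. *Let $(D_n)$ approximate $D$, and let $x_n\to x$, $y_n\to y$, with $x\ne y$ in $D$. The LERW from $x_n$ to $y_n$ converges in law for $\rho$ to a naturally parametrized simple curve in $D$. The law $Q_D^{x,y}$ of the limit depends only on $D,x,y$, and is conformally invariant up to time-change.*

PROOF. For a graph $H$, let $\mu_H(\eta)=w(\eta)F_\eta(H)$, a measure on simple paths from $x_n$ to $y_n$. By (2.2) its mass is $G_H(x_n,y_n)$, and its normalization is the law of the LERW.

*Step 1.* Let $V$ be a smooth Jordan domain containing $x,y$, and let $V_n=V^{\delta_n}$. Consider the wired uniform spanning tree of $V_n$. By Wilson's algorithm and (2.2), the probability that it contains $\eta$, and that the path from $\eta$ to the root leaves $\eta$ at $v$, is $w(\eta)F_\eta(V_n)e_\eta(v)$. Hence
$$\mu_{V_n}(\eta)=\mathbf P[\eta\text{ is contained in the tree}]/\operatorname{cap}(\eta).\tag{4.1}$$

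Run Wilson's algorithm from $x_n$ and then from $y_n$. By Lemma 4.2 the first branch converges to a simple curve $\gamma^1$, and we may assume that it does so almost surely. The graphs that remain then approximate $V\setminus\gamma^1$, by the argument for Lemma 2.1(iii). So Lemma 4.2 applies to the second branch too. Its limit almost surely does not end at the point $\gamma^1\cap\partial V$. Since $\gamma^1$ is simple, the time at which it passes the junction also converges. Thus the tree path from $x_n$ to $y_n$, on the event that it avoids the root, converges for $\rho$ to a simple curve in $V$. Its law is conformally invariant up to time-change.

If $\eta_n$ converges to a simple curve in $V$, Beurling's estimate shows that the hitting probabilities converge. Hence $e_{\eta_n}$ converges to the equilibrium measure of the limit, which is conformally invariant and has no atoms. Also $\operatorname{cap}(\eta_n)$ is bounded below, because $x\ne y$. By (4.1), $\mu_{V_n}$ converges to a conformally invariant measure $\mu_V$.

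Subarcs that avoid the junction and the endpoints have content equal to their duration. Given the curve, the junction has a law without atoms, so the same statement holds for two different junction points. Content is additive over overlapping subarcs. Thus the curve is naturally parametrized.

*Step 2.* Let $U\ni x,y$ be a bounded smooth domain, and let $\Delta\supset\overline U$ be a disc. Then
$$\mu_{U^{\delta_n}}(\eta)=\mu_{\Delta^{\delta_n}}(\eta)\,1_{\{\eta\subset U\}}\,e^{-\Lambda_n(\eta)},$$
where $\Lambda_n(\eta)$ is the measure of the lattice loops in $\Delta$ that meet $\eta$ and leave $U$.

Suppose $\eta_n\to\gamma$. If $\gamma\subset U$, these loops have diameter bounded below. Almost every Brownian loop that meets $\gamma$ or $U^c$ makes small circuits around a point of that set. So the convergence of the random walk loop measure [13] gives $\Lambda_n(\eta_n)\to\Lambda_\Delta(\gamma,U^c)$, the Brownian loop measure of the loops in $\Delta$ meeting both sets. If $\gamma$ meets $\partial U$, the loops surrounding a common point on each small scale force $\Lambda_n(\eta_n)\to\infty$. Therefore $\mu_{U^{\delta_n}}$ converges to
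$$\mu_U=1_{\{\gamma\subset U\}}e^{-\Lambda_\Delta(\gamma,U^c)}\mu_\Delta.$$

*Step 3.* We have $\mu_{U_j^{\delta_n}}\le\mu_{D_n}$, and the masses differ by $(G_n-G_n^j)(x_n,y_n)$. By (2.3), $\mu_{D_n}$ converges to the increasing limit $\mu_D$ of the $\mu_{U_j}$. For a smooth Jordan domain $V\ni x,y$ with $\overline V\subset D$, Step 2 gives
$$1_{\{\gamma\subset V\}}\mu_D=e^{\Lambda_D(\gamma,V^c)}\mu_V.$$
The right side is conformally invariant. Countably many such $V$ suffice to contain every simple arc from $x$ to $y$ in $D$. So $\mu_D$ is conformally invariant, and we set $Q_D^{x,y}=\mu_D/G(x,y)$. □

## 5. Convergence in an arbitrary domain.

5.1. *Cores.* We use the notation of Theorem 3.2. Let $\sigma^h_{n,j}(x)$ be the sum of $\alpha_n(\omega_0)w(\omega)$ over the paths that end at $x$ and do not visit $K_j$ earlier. Define $\sigma^g_{n,j}$ likewise from $\beta_n$. Under $\nu_n$, restricted to paths meeting $K_j$, the endpoints of the $K_j$-core have distribution
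$$\pi_{n,j}(x,y)=\sigma^h_{n,j}(x)\,G_n(x,y)\,\sigma^g_{n,j}(y).$$
Given its endpoints, the core is a bridge in $D_n$.

LEMMA 5.1. *If $h_n\to h$ and $g_n\to g$, then $\sigma^h_{n,j}\to\sigma^h_j$, $\sigma^g_{n,j}\to\sigma^g_j$ and $\pi_{n,j}\to\pi_j$ weakly.*

PROOF. The first two statements are clear in the case of a pole. Otherwise, $G_n\sigma^h_{n,j}=h_n$ on $K_j$. Evaluating at $o$ shows that the masses are bounded. Every subsequential limit is carried by $\partial U_j$ and has potential $h$ in $U_j$, so it equals $\sigma_j^h$. The same holds for $g$.

By (A2), $\pi_{n,j}\to\pi_j$ off the diagonal, which $\pi_j$ does not charge. The total masses $\sum g_n\sigma^h_{n,j}$ converge to $\Theta_j(h,g)$. The lemma follows. □

In the rest of this subsection and in the next one, assume condition (iii) of Theorem 3.2. Then
$$\mathbf P[X_n\text{ meets }K_j]\to\Theta_j(h,g)/\Theta(h,g),\tag{5.1}$$
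which tends to $1$ with $j$. For $i<j$, let $\mathcal B_{ij}$ be the event that the $K_i$-core of $X_n$ leaves $U_j$. Its $\nu_n$-measure is $\sum\sigma^h_{n,i}(x)(G_n-G_n^j)(x,y)\sigma^g_{n,i}(y)$. Hence
$$\limsup_n\mathbf P[\mathcal B_{ij}]\le C_i\varepsilon_{ij}.\tag{5.2}$$

LEMMA 5.2. $\lim_j\liminf_n\mathbf P[\gamma_n\text{ meets }K_j]=1$.

PROOF. Fix $i<j$, and let $K$ be the set of vertices in $K_i$. If $\eta$ misses $K_j$, then (2.2) gives
$$\mathbf P[X_n\text{ misses }K\mid\gamma_n=\eta]=\frac{F_\eta(D_n\setminus K)}{F_\eta(D_n)}=\frac{F_K(D_n\setminus\eta)}{F_K(D_n)}\ge\frac{F_K(U_j^{\delta_n})}{F_K(D_n)}.$$
Let $T(x,y)$ be the probability that the walk on $D_n$ from $x$, after leaving $U_j$, first returns to $K$ at $y$. On $K\times K$ we have $G_n=G_n^j+TG_n$. So the last ratio equals $\det(I-T)$.

Put $q=\sum_yT(o,y)$. Since $G_n(\cdot,o)$ is bounded below on $K$, we have $\limsup_n q\le C_i\varepsilon_{ij}$. Harnack's inequality gives $T(x,y)\le C_iT(o,y)$ for $x\in K$, and so $\operatorname{tr}T^k\le(C_iq)^k$. When $C_iq<1$,
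$$\det(I-T)=\exp\Big(-\sum_k\frac{\operatorname{tr}T^k}k\Big)\ge1-C_iq.$$
Thus the probability that $X_n$ meets $K_i$ while $\gamma_n$ misses $K_j$ tends to $0$ as $n\to\infty$ and then $j\to\infty$. Now use (5.1). □

Let $\gamma_n^j$ be the loop-erasure of the $K_j$-core of $X_n$. If that core is empty, let $\gamma^j_n$ be the constant curve $\partial$. The next lemma is the main step.

LEMMA 5.3. *For $i<j$, the laws of $\gamma_n$ and $\gamma_n^j$ can be coupled so that the two paths have the same nonempty $K_i$-core with probability at least*
$$\mathbf P[\gamma_n\text{ meets }K_i]-2\mathbf P[\mathcal B_{ij}].$$

PROOF. Write $c(\cdot)$ for the $K_i$-core. Let $\omega$ be a path with $c(\omega)$ nonempty and contained in $U_j$. Let $\omega'$ be $\omega$ stopped at its last visit to $K_j$. We claim that
$$c(\mathrm{LE}(\omega))\text{ is empty or equals }c(\mathrm{LE}(\omega')).\tag{5.3}$$
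Let $v$ be the first vertex of $\mathrm{LE}(\omega')$ visited by the rest of $\omega$. The path $\mathrm{LE}(\omega)$ follows $\mathrm{LE}(\omega')$ up to $v$, or to its end if there is no such vertex. After that it stays outside $K_j$.

A loop-erasure is a subsequence of the original path. So every vertex of $c(\mathrm{LE}(\omega'))$ lies on $c(\omega)$, and hence in $K_j$. Since $v\notin K_j$, it comes either before or after $c(\mathrm{LE}(\omega'))$. This proves (5.3).

Let $X'$ be $X_n$ stopped at its last visit to $K_j$, and let $\mathcal A$ be any set of nonempty paths. By (5.3),
$$\mathbf P[c(\gamma_n)\in\mathcal A]\le\mathbf P[c(\mathrm{LE}(X'))\in\mathcal A]+\mathbf P[\mathcal B_{ij}].$$
The law of $X'$ has the form (2.1), with $\beta$ a multiple of $\sigma^g_{n,j}$. By reversibility we may erase its loops backward. Now apply (5.3) to the reversal of $X'$. Stopping it at its last visit to $K_j$ gives the reversed $K_j$-core of $X_n$. A second use of reversibility yields
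$$\mathbf P[c(\gamma_n)\in\mathcal A]\le\mathbf P[c(\gamma_n^j)\in\mathcal A]+2\mathbf P[\mathcal B_{ij}].$$
A maximal coupling of the two cores proves the lemma. □

5.2. *The limit curve.* Proposition 4.1 holds for all convergent sequences of endpoints. Together with Lemma 5.1, it shows that the law of $\gamma_n^j$ converges to
$$Q_j=\frac1{\Theta(h,g)}\int Q_D^{x,y}\,\pi_j(dx,dy)+\Big(1-\frac{\Theta_j(h,g)}{\Theta(h,g)}\Big)\delta_\partial.$$
If $\gamma_n$ and $\gamma_n^j$ have the same nonempty $K_i$-core, their $\rho_D$-distance is at most
$$2\sup_{z\notin K_i}\operatorname{dist}^\#(z,D^c)+o(1).$$
Choose $i$ large, then $j$ large, then $n$ large. By Lemmas 5.2 and 5.3 and (5.2), the laws of $\gamma_n$ and $\gamma_n^j$ are then arbitrarily close in the Prokhorov metric. By completeness, $Q_j$ converges, and $\gamma_n$ converges in law to the same limit. By Lemma 5.2 the limit almost surely meets $D$.

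We define $\mathrm{LERW}(D;h\to g)$ by the law $\lim_j Q_j$. Since it is also the limit of $\gamma_n$, it does not depend on the exhaustion.

Every pair with $\Theta(h,g)<\infty$ arises in this way. Indeed, take approximating graphs from Lemma 2.1(ii), and let $\alpha_n,\beta_n$ be discretizations of $\sigma^h_j$ and $\sigma^g_{j+1}$. For fixed $j$, their potentials converge to $h$ and $g$ on $U_j$, and $\Theta^{(n)}\to\Theta_j(h,g)$. Now let $j\to\infty$ slowly with $n$.

The walks converge as well. By Lemma 2.1 and (A2), the bridge from $x_n\to x$ to $y_n\to y\ne x$ converges to the Doob transform by $G(\cdot,y)$ of Brownian motion from $x$. So the $K_j$-core of $X_n$ converges in law for each $j$. It is $\rho_D$-close to $X_n$ when $j$ is large. Hence $X_n$ converges locally to a curve $X_\infty$.

PROOF OF THEOREM 3.1. (i) Pass to a subsequential limit in the couplings of Lemma 5.3. For each $i$, with probability as close to $1$ as we wish, the limit curve $\gamma$ agrees from its first to its last visit to $U_i$ with a curve sampled from some $Q_j$. That curve is simple, lies in $D$, and is naturally parametrized. The behavior of the ends of $\gamma$ is inherited from the endpoints of $\gamma_n$.

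(ii) The laws $Q_j$ are conformally invariant up to time-change, provided the exhaustion is mapped too. A conformal map extends to a homeomorphism of the one-point compactifications. So the invariance passes to the limit. Reversibility is inherited from $\gamma_n$.

(iii) After its first visit to $K_i$, $X_n$ is the Doob transform by $g_n$ of the walk on $D_n$. So after its first visit to $U_i$, $X_\infty$ is a Brownian $g$-process. By [5] it converges to the pole of $g$ or to a minimal Martin boundary point. Call the limit $\xi^+$. The reversed curve likewise has a limit $\xi^-$.

Take a joint subsequential limit of $X_n$, $\gamma_n$ and the endpoints $(x_j,y_j)$ of all the cores. Any two points of $\gamma$ are visited by $X_\infty$ in the same order. Points of $X_\infty$ that are visited after a fixed time and leave every compact set converge to $\xi^+$, and similarly at the other end. Hence the ends of $\gamma$ converge to $(\xi^-,\xi^+)$, and so does $(x_j,y_j)$. The law of $(\xi^-,\xi^+)$ is therefore $\lim_j\pi_j/\Theta(h,g)$.

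To compute it, let $i<j$ and put
$$\pi_{ij}(dx,dy)=\sigma^h_j(dx)\,(G-G_{D\setminus K_i})(x,y)\,\sigma^g_j(dy).$$
This measure is bilinear in $(h,g)$, is at most $\pi_j$, and has mass $\Theta_i(h,g)$. Its second marginal is $(G\sigma_i^h)(y)\,\sigma^g_j(dy)$, which by Harnack's inequality is at most $C_iG(o,y)\sigma_j^g(dy)$.

Suppose $g=M_b$ with $b$ minimal. Every limit of the probability measures $G(o,y)\sigma^g_j(dy)$ represents $M_b$, so it is the unit mass at $b$. This is also true if $b$ is a pole. The first marginal behaves in the same way when $h=M_a$. So in this case $\pi_{ij}\to\Theta_i(M_a,M_b)\,\delta_{(a,b)}$ as $j\to\infty$.

For general $h,g$, bilinearity and bounded convergence give
$$\pi_{ij}\to\Theta_i(M_a,M_b)\,m_h(da)\,m_g(db).$$
Since $|\pi_j-\pi_{ij}|\le\Theta(h,g)-\Theta_i(h,g)$, letting $i\to\infty$ proves the formula. Dividing by the positive function $\Theta(M_a,M_b)$ recovers $m_h\otimes m_g$ up to a constant. □

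5.3. *The criterion.*

PROOF OF THEOREM 3.2. We have shown that (iii) implies (i) and (ii). Conversely, assume (i) or (ii), possibly only up to time-change. Since $\gamma_n\subset X_n$, in either case
$$\lim_j\liminf_n\mathbf P[X_n\text{ meets }K_j]=1.$$
By Harnack's inequality, every subsequence has a further subsequence along which $h_n\to h$, $g_n\to g$ and $\Theta^{(n)}\to\theta\le\infty$. By Lemma 5.1, the probability of meeting $K_j$ tends to $\Theta_j(h,g)/\theta$. So $\theta=\Theta(h,g)<\infty$, and (iii) holds along this subsequence. The formula in Theorem 3.1(iii), which we proved for $X_\infty$ too, shows that $(h,g)$ does not depend on the subsequence. This proves (iii).

Now assume (3.1) as well. Suppose $\gamma_n$ meets $K_i$ and $\mathcal B_{ij}$ does not occur. A vertex of $\gamma_n$ that precedes its $K_j$-core is visited by $X_n$ before the last visit to $K_i$. It lies outside $K_j$, so it is not on the $K_i$-core of $X_n$. Hence it lies on $X_n^{i,-}$. The same reasoning applies at the other end.

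By Lemma 5.2, (5.2) and (3.1), the two parts of $\gamma_n$ outside its $K_j$-core therefore have small diameter with high probability. Local convergence passes the same bound to the limit and controls the remaining part. This gives uniform convergence up to time-change. □

PROOF OF THEOREM 3.3. Before normalization, $h_n=G_n(\cdot,z_n)$, $g_n\equiv1$ and $\Theta^{(n)}=1=\Theta(G(\cdot,z),1)$. So condition (iii) holds. Lemma 2.1(i) gives (3.1), and shows that the walks stay in a large disc with high probability. As in the last proof, the part of $\gamma_n$ after its $K_j$-core has small diameter. By Lemma 4.1 it has small duration too. Local convergence therefore improves to convergence for $\rho$. □

## 6. Finitely connected domains.

We now prove Theorem 3.4. By Lemma 2.1(iii), the graphs $D^{\delta_n}$ approximate $D$. Suppose $a$ is a prime end; the same arguments apply to $b$ by reversal. Let $f$ map $D$ conformally onto a subdomain $\Omega$ of the upper half plane $\mathbb H$, bounded by $\mathbb R\cup\{\infty\}$ and disjoint analytic curves, with $f(a)=0$.

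6.1. *Local convergence.* We use the following standard property of $f$.

(W) Connected subsets of $D$ of small spherical diameter have images of uniformly small spherical diameter.

For Riemann maps, see [18, Chapter 2]. The map $f$ is a finite composition of Riemann maps, followed by a map that extends continuously to the closure, so it inherits (W).

Continue each walk along the missing edge that kills it, up to the boundary. By (W) and Lemma 2.1, its image under $f$ converges, uniformly up to time-change, to Brownian motion stopped on $\partial\Omega$. In particular, for an arc target, $g_n$ converges to a multiple of the harmonic measure of $I$.

We also use a form of the maximum principle. From any $x$ with $h_n(x)>0$ there is a lattice path to the support of $\alpha_n$ on which $h_n>h_n(x)/2$. Otherwise, stopping the walk on leaving $\{h_n>h_n(x)/2\}$ would give $h_n(x)\le h_n(x)/2$. The same holds for $g_n$.

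LEMMA 6.1. *For each $r>0$, the functions $h_n$ are uniformly bounded on $\{|f|\ge r\}$ for large $n$. On this set they tend to $0$ uniformly as $n\to\infty$ and $f(z)\to\partial\Omega$. Consequently $h_n$ converges to the normalized Poisson kernel with pole $a$.*

PROOF. The argument is a version of the hook construction of [12, 21]. Take $r$ small. Start the walk at a vertex $u_n\to f^{-1}(3ir/4)$. With probability at least $c>0$, its image stays in $\{r/2<|\zeta|<r\}$ and ends on the positive axis. The same is true for the negative axis. Two paths, one of each kind, together separate $\{|f|\le r/2\}$ from $\{|f|\ge r\}$.

If $|f(x)|\ge r$, the path from $x$ to $a_n$ given by the maximum principle must therefore meet every path of one of the two kinds. So $h_n(u_n)\ge c\,h_n(x)/2$. Harnack's inequality bounds $h_n(u_n)$, which proves the first assertion.

If $f(z)$ is near $\partial\Omega$, the discrete Beurling estimate [21, Lemma 7.1] and (W) show that the walk from $z$ is very likely to be killed before its image moves far. Combined with the first assertion for $r/2$, this proves the second. Every subsequential limit of $h_n$ is thus positive and harmonic in $D$, equals $1$ at $o$, and vanishes at all prime ends but $a$. (If $\infty\in D$, that singularity is removable by boundedness.) This identifies the limit. □

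LEMMA 6.2. *Let $V$ be a set of vertices and let $d>0$. The $\nu_n$-measure of the paths having a subpath in $V$ of spherical diameter at least $d$ is at most*
$$C_d\sup\{h_n(x)g_n(y):x,y\text{ are joined by a path of }D_n\text{ in }V\}.$$

PROOF. Such a subpath contains a crossing of one of finitely many spherical annuli, which depend only on $d$. The paths containing a given crossing $Y$ from $x$ to $y$ have measure at most $h_n(x)w(Y)g_n(y)$. The total weight of the crossings of an annulus is a constant times its effective conductance in $\delta_n\mathbb Z^2$. By Dirichlet's principle, with a test function that is Lipschitz in the spherical metric, this is bounded uniformly in $n$. □

PROOF OF THEOREM 3.4(i). The functions $h_n$ and $g_n$ converge by Lemma 6.1, (A2) and the remark on arcs. If $a$ is interior, nothing more is needed. Otherwise choose $r$ so small that $\{|f|\le2r\}$ is a half disc in the coordinate $f$, away from the target and from $\infty$.

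Let $\mathcal N_j$ be the set of paths that reach $\{|f|\ge r\}$ before meeting $K_j$. Such a path has a subpath in $V=\{r/2\le|f|\le r\}\setminus K_j$ whose spherical diameter is bounded below, by (W). On $V$ the function $g_n$ is bounded, and $h_n$ is small when $j$ and $n$ are large. Lemma 6.2 gives
$$\lim_j\limsup_n\nu_n(\mathcal N_j)=0.\tag{6.1}$$
Every path to the target that misses $K_j$ belongs to $\mathcal N_j$. By Lemma 5.1, $\Theta^{(n)}\to\Theta(h,g)<\infty$. Theorem 3.2 applies. □

6.2. *Convergence up to the endpoints.* It remains to show that the walk does not enter a deep fjord near its starting point. For related estimates in simply connected domains, see [3, 6, 7].

Suppose $a_n\to a$ closely, with associated point $p$. Let $E$ be the component of $\widehat{\mathbb C}\setminus D$ that contains $p$. Fix $R$ so small that $\mathbf B(p;3R)$ meets no other component and does not contain $E$. Let $\varepsilon\ll R$.

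By the length-area inequality, there are arbitrarily small $r$ for which the crosscut $\{|f|=r\}$ has arbitrarily small spherical length. Take such an $r<|f(z_\varepsilon)|$. For large $n$, this crosscut meets the curve from $a_n$ to $z_\varepsilon$. Their union $Z$ is a path-connected subset of $D\cap\mathbf B(p;2\varepsilon)$. It contains $a_n$, and it meets every path from $\{|f|<r\}$ to the target.

LEMMA 6.3. *For large $n$, if $x,y$ are joined by a path $Y$ of $D_n$ in $\{|f|<r\}\setminus\mathbf B(p;R)$, then*
$$h_n(x)g_n(y)\le C\,\Theta^{(n)}/\ln(R/\varepsilon),$$
*where $C$ is an absolute constant.*

PROOF. Let $\Gamma$ be a path from $x$ to $a_n$ with $h_n>h_n(x)/2$, and $\Gamma'$ a path from $y$ to the target with $g_n>g_n(y)/2$. Both meet $Z$. Superharmonicity gives $h_n\ge\frac12h_n(x)\,G_ne_\Gamma$, and similarly for $g_n$. So
$$\Theta^{(n)}=\sum\beta_nh_n\ge\tfrac12h_n(x)\sum e_\Gamma\,g_n\ge\tfrac14h_n(x)g_n(y)\sum e_\Gamma\,G_ne_{\Gamma'}.$$
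Let $\mathcal E$ be the measure (2.1) with $\alpha=\beta=\kappa$. The last sum is the $\mathcal E$-measure of the paths that meet $\Gamma'$ at or after their first visit to $\Gamma$. By symmetry under reversal, it is at least half the measure of the paths that meet both.

It thus suffices to prove the following. For each annulus $A=\{s<|z-p|<4s\}$ with $2\varepsilon<s<R/4$, the paths in $A$ that meet both $\Gamma$ and $\Gamma'$ have $\mathcal E$-measure at least $c$. Indeed, there are of order $\ln(R/\varepsilon)$ disjoint annuli of this kind.

Run an unkilled walk $S$ from a uniformly chosen vertex in $\{2s<|z-p|<3s\}$ until it leaves $A$. The expected number of visits to any one vertex is bounded. With probability at least $c$, $S$ contains a closed loop with winding number $2$ about $p$. The set $E$ cuts this loop into excursions, which are curves in $D$ with both ends on $E$.

Let $\lambda$ be a curve from $Z$ to $Y$ in the simply connected domain $\widehat{\mathbb C}\setminus E$. The algebraic intersection number of an excursion with $\lambda$ does not depend on the choice of $\lambda$. This number is $0$ or $\pm1$, because $\lambda$ can be prolonged to $E$ at both ends without entering $A$. The sum of these numbers over the excursions is $\pm2$.

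So at least two excursions meet every such $\lambda$, and in particular both $\Gamma$ and $\Gamma'$. One of them avoids the base point of the loop, and is therefore an excursion of $S$ itself. Its vertices form a path $\omega$ in $D_n$, entered and left through missing edges. The expected number of times that a given $\omega$ occurs in $S$ in this way is at most $C\mathcal E(\omega)$. This proves the bound. □

PROOF OF THEOREM 3.4(ii). We verify (3.1). By (6.1), for large $j$ the part of $X_n$ before $K_j$ stays in $\{|f|<r\}$ with high probability. If it also leaves $\mathbf B(p;2R)$, it has a subpath in $\{|f|<r\}\setminus\mathbf B(p;R)$ of spherical diameter at least some $d(p,R)>0$. By Lemmas 6.2 and 6.3, this has probability at most $C_d/\ln(R/\varepsilon)$. Let $\varepsilon\to0$ and then $R\to0$. This proves (3.1) at $a$.

The same argument applies at a prime end $b$. At an interior endpoint there is nothing to prove. For an arc target, the walk after its first visit to $K_i$ is an unconditioned walk, conditioned on an event of probability bounded below. So Lemma 2.1(i) gives (3.1) at that end. □

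PROOF OF THEOREM 3.4(iii). Deleting from $D$ a point other than a pole changes neither $G$ nor $\Theta$. By Theorem 3.2 it does not change the continuous LERW, so the point $\infty$ plays no special role. Our limit and that of [21] are both conformally invariant, and they agree whenever Theorem 4.2 of [21] applies. It suffices to find a conformal image to which that theorem applies.

First make all sides analytic. If the target is an interior point or a whole side, a translation and a rotation then suffice. Otherwise fill in all complementary components except the one carrying the target, and map the resulting domain onto a rectangle, as follows.

If $a$ is on the target's side, use $(0,2)\times(-1,1)$. Send $a$ to $0$, and send the target point to $2$ or the ends of the arc to $1\pm i$.

If $a$ is on another side, use $(-L,L')\times(-1,1)$. Send $a$ to $0$, and send the target point to $i$ or the ends of the arc to $\pm i$. This is possible because suitable $L,L'$ give the arc any harmonic measure in $(0,1)$ seen from $0$. Finally rotate by a multiple of $\pi/2$ so that the positive axis enters the domain at $0$. □

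## 7. A countably connected domain.

PROOF OF THEOREM 3.5. Let $x_1=2^{-m}$, with $m$ large, and $x_{k+1}=x_k^8$. Write $z=u+iv$. Let $D$ be the union of two sectors, a cusp and a sequence of tubes:
$$\Sigma^\pm=\{|u|<\pm v<1\},\qquad\{0<u<1/2,\ |v|<u^9\},$$
$$T_k=\{|u-x_k|<x_k^9,\ 0\le(-1)^kv<2x_k\},\quad k\ge1.$$
The tubes join the cusp alternately to $\Sigma^-$ and $\Sigma^+$. The domain is countably connected, so $D^\delta$ approximates it. Put $z^\pm=\pm i/2$.

Take $\delta=x_k$ with $k$ large and even. The tubes $T_j$ with $j>k$ contain no vertices. For $u\le x_{k-1}$, the cusp contains only vertices of the real axis. The vertex $\delta$ is joined to $\Sigma^+$ through $\delta+i\delta$.

We use the standard quarter-plane estimates. The walk from a vertex of $\Sigma^+$ within $3\delta$ of $0$ reaches distance $s$ inside $\Sigma^+$ with probability at most $C(\delta/s)^2$. Its Green function in $\Sigma^+$ at $z^+$ is at least $c\delta^2$. In particular,
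$$G_{D^\delta}(\delta,z^+)\ge c\delta^2.$$

To reach $z^-$, the walk from $\delta$ must do one of two things. It may travel along the axis to $x_{k-1}/2$, which has probability at most $Ce^{-c\delta^{-7/8}}$. Or it may leave $\Sigma^+$ into a tube $T_j$ with $j\le k-2$.

Consider the first such exit. The expected number of visits to $\delta+i\delta$ is bounded. After each visit, the walk reaches distance $x_j/2$ inside $\Sigma^+$ with probability at most $C(\delta/x_j)^2$. It must then leave $\Sigma^+$ through a diagonal segment of length $O(x_j^9)$, at distance of order $x_j$. Comparison with a half plane bounds this probability by $Cx_j^8$. Summing over $j$ gives at most $Cx_1\delta^2$.

The Green function with pole $z^-$ is bounded at all the points so reached. Hence
$$G_{D^\delta}(\delta,z^-)\le Cx_1\delta^2+Ce^{-c\delta^{-7/8}},$$
with constants independent of $m$. If $m$ is large, the ratio $G_{D^\delta}(\delta,z^+)/G_{D^\delta}(\delta,z^-)$ exceeds $2$ for all large even $k$. By the same argument it is below $1/2$ for all large odd $k$. So the normalized functions $h_n$ do not converge. By Theorem 3.2, neither does the LERW. □

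QUESTION. In a bounded finitely connected domain, does the LERW from $\delta$ to an interior point converge for $\rho$, so that its total length converges as in Theorem 3.3? Theorem 3.4 does not control the time spent near the starting point.
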